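\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}%
  \z@{.5\linespacing}{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\DTV}[2]{d_{\mathrm{TV}}\left({#1},{#2}\right)}
\newcommand{\one}[1]{\mathbf{1}\left[#1\right]}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Adjust}{\mathsf{Adjust}}
\newcommand{\Repair}{\mathsf{Repair}}
\newcommand{\bth}{\boldsymbol{\theta}}
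\newcommand{\Est}{\mathcal{E}_{\boldsymbol{\theta}}}

\title{Dynamic inference in graphical models via systematic scan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Probabilities in a Markov random field (MRF) are commonly estimated from independent samples. Feng, He, Sun and Yin proved that, under the Dobrushin-Shlosman condition, such an estimate can be maintained while the MRF changes. With $n$ variables, maximum degree $\Delta$ and $N(n)$ samples, an update of total size $L$ to the graph and the potentials takes expected time $\widetilde{O}(\Delta^2LN(n)+\Delta n)$.

We give a short, self-contained proof of this theorem. Each sample is produced by $O(\log n)$ sweeps of systematic scan, so its history is a table with one column per vertex. One rule repairs the table after any kind of update. One inequality, obtained by double counting, shows both that the last row is an accurate sample and that few entries need repair.
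\end{abstract}

\maketitle

\section{Introduction}

A \emph{Markov random field} (MRF) specifies a joint distribution of many variables through potentials on the vertices and edges of a graph. A standard way to estimate its marginal or posterior probabilities is to draw a population of independent samples. When the model is revised over time, as in an iterative learning procedure, one would like to revise the population instead of drawing it again.

Feng, He, Sun and Yin~\cite{FHSY} showed that this is possible under the Dobrushin-Shlosman condition, even if an update touches every potential. Their algorithm records the run of the random-update Gibbs sampler behind each sample, and edits it into a run for the new model. Carrying this out takes considerable work. An update is routed through three intermediate models. Separate procedures change potentials, add vertices, change edges, delete vertices and correct the length of the run. Since steps are inserted and deleted in the middle of a run, the record needs a purpose-built data structure.

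\subsection{Our results}
We reprove the main theorem of~\cite{FHSY}, stated below as Theorem~\ref{thm:inference}. The proof covers hard constraints, unbounded degrees, and simultaneous changes to vertices, edges and potentials. It rests on three simplifications.
\begin{itemize}
\item \emph{A fixed schedule.} We update the vertices in increasing order. A run is then a table, and the address of a step never changes. Adding or deleting a vertex adds or deletes a column. Ordinary search trees suffice, and no order statistics are needed.
\item \emph{One coupling.} Every kind of update is summarized by one number $\eta_v\in[0,1]$ per vertex, and the same keep-or-redraw rule is applied to every entry. There are no intermediate models.
\item \emph{One inequality.} We count disagreements over many rows at once (Lemma~\ref{lem:main}). This replaces the two coupling analyses of~\cite{FHSY}, and also the path coupling theorem quoted there.
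\end{itemize}
As a by-product, the factor $\log^3 n$ in the update time of the sampler of~\cite{FHSY} becomes $\log^2 n$.

\subsection{Related work}
The closest work is~\cite{FHSY}, which has the only earlier proof of the theorem that we know of. We take from it the reduction from inference to sampling, the plan of storing a run and coupling it with a new one, and the idea of selecting in advance the few steps that a change of potentials can affect. The estimate behind this selection (Lemma~\ref{lem:local}) is also theirs, and we prove it again.

Dynamic sampling was introduced by Feng, Vishnoi and Yin~\cite{FVY}. Exact dynamic samplers are known under other hypotheses, including sufficiently weak interactions~\cite{FVY}, spatial mixing that is faster than the growth of neighborhoods~\cite{FGY}, and a local lemma condition~\cite{LWYZZ}.

Our tools are classical. Rapid mixing of systematic scan under the Dobrushin-Shlosman condition is due to Dyer, Goldberg and Jerrum~\cite{DGJ}; see also Hayes~\cite{Hay}. Lemma~\ref{lem:main} is a form of Dobrushin's comparison argument~\cite{Dob}, applied to the whole table. The fixed schedule of the scan is also exploited by the local samplers of~\cite{FGWWY,LWY}. The keep-or-redraw rule is the usual optimal coupling, whose use for revising a sample goes back to Keyfitz~\cite{Key}. Recomputing only the affected steps, in time order, is known as change propagation~\cite{ABH}.

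\subsection{Organization of the paper}
Sections~\ref{sec:problem} and~\ref{sec:results} recall the problem and the theorem. Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:outline} gives an overview. The sampler is described in Section~\ref{sec:sampler} and analyzed in Section~\ref{sec:proofs}. Section~\ref{sec:inference} deduces the theorem, and Section~\ref{sec:conclusion} concludes.

\section{Dynamic inference problem}\label{sec:problem}
The definitions in this section are those of~\cite{FHSY}.

\subsection{Markov random fields}
An \emph{instance} $\I=(V,E,Q,\Phi)$ consists of a simple graph $G=(V,E)$, a finite set $Q$ of spins, vertex potentials $\phi_v:Q\to\mathbb{R}\cup\{-\infty\}$, and symmetric edge potentials $\phi_e:Q^2\to\mathbb{R}\cup\{-\infty\}$. Its \emph{Gibbs distribution} on $Q^V$ is
\[
\mu_\I(\sigma)\propto\exp\Big(\sum_{v\in V}\phi_v(\sigma_v)+\sum_{\{u,v\}\in E}\phi_{uv}(\sigma_u,\sigma_v)\Big).
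\]
Write $\Gamma_G(v)$ for the set of neighbors of $v$. The conditional distribution at $v$ given $\sigma\in Q^V$ is
\begin{equation}\label{eq:marginal}
\mu_{v,\I}(c\mid\sigma)\triangleq
\frac{\exp\big(\phi_v(c)+\sum_{u\in\Gamma_G(v)}\phi_{uv}(\sigma_u,c)\big)}
{\sum_{a\in Q}\exp\big(\phi_v(a)+\sum_{u\in\Gamma_G(v)}\phi_{uv}(\sigma_u,a)\big)}.
\end{equation}
As in~\cite{FHSY}, the denominator is assumed positive for all $v$ and $\sigma$, even when $\mu_\I(\sigma)=0$.

\subsection{Probabilistic inference and sampling}
An \emph{inference problem} is a map $\bth:\mathfrak{M}\to\mathbb{R}^K$ on a class $\mathfrak{M}$ of instances. It comes with an \emph{estimating function} $\Est$, which turns a sequence of samples into an estimate. Fix functions $N:\mathbb{N}^+\to\mathbb{N}^+$ and $\epsilon:\mathbb{N}^+\to(0,1)$.

\begin{definition}[\textbf{$(N,\epsilon)$-estimator}]
Let $\I$ have $n$ vertices. An \emph{$(N,\epsilon)$-estimator} of $\bth(\I)$ is the value of $\Est$ on $N(n)$ independent samples, each with law within total variation distance $\epsilon(n)$ of $\mu_\I$.
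\end{definition}

\subsection{Dynamic inference problem}
An \emph{update} replaces $\I$ by $\I'=(V',E',Q,\Phi')$. Updates are chosen independently of the randomness of the algorithm, so we regard their sequence as fixed. The task is to hold an $(N,\epsilon)$-estimator for the current instance at all times. The size of an update is
\[
d(\I,\I')\triangleq\sum_{v\in V\cap V'}\norm{\phi_v-\phi'_v}_1+\sum_{e\in E\cap E'}\norm{\phi_e-\phi'_e}_1+|V\oplus V'|+|E\oplus E'|.
\]
Here $\oplus$ is symmetric difference, the norms are entrywise, and two entries equal to $-\infty$ differ by $0$. Throughout, $n=|V|$, $n'=|V'|$, and $\Delta\ge1$ bounds the degrees of $G$ and $G'=(V',E')$.

\begin{definition}[\textbf{dynamical efficiency}]\label{def:efficient}
The triple $(N,\epsilon,\Est)$ is \emph{dynamically efficient} if the following hold.
\begin{itemize}
\item \textbf{(bounded difference)} For some constant $C$, both $f=N$ and $f=\epsilon$ satisfy $|f(k+1)-f(k)|\le Cf(k)/k$ for all $k\ge1$.
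\item \textbf{(small incremental cost)} A deterministic routine maintains the value of $\Est$ on $m$ samples in $Q^V$ in $(mn+K)\,\mathrm{polylog}(mn)$ bits. Replacing them by $m'$ samples in $Q^{V'}$ takes it time $\mathcal{D}\,\mathrm{polylog}(mm'nn')+O(m+m')$. Here $\mathcal{D}$ counts the pairs $(i,v)$ at which the two sequences differ, including pairs that are assigned a spin in only one of them.
\end{itemize}
\end{definition}

\paragraph{Model of computation}
We count costs as in~\cite{FHSY}. The number of spins is constant, and vertex names are integers that fit in a word of $O(\log n)$ bits. Operations on reals (including $\exp$, $\ln$ and rounding) and uniform draws from $(0,1)$ take unit time. The instances are input and are not charged to the space bound. We take their vertex and adjacency lists to be sorted by name; sorting them would cost only $\widetilde{O}(\Delta n)$.

\section{Main results}\label{sec:results}

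\begin{condition}[\textbf{Dobrushin-Shlosman condition}~\cite{DS}]\label{cond:DS}
Let $A_\I(u,v)$ be the largest total variation distance between $\mu_{v,\I}(\cdot\mid\sigma)$ and $\mu_{v,\I}(\cdot\mid\sigma')$ over all $\sigma,\sigma'\in Q^V$ that agree outside $u$. The condition requires
\[
\forall u\in V:\quad \sum_{v\in V}A_\I(u,v)\le1-\delta .
\]
\end{condition}
The constant $\delta\in(0,1)$ is fixed throughout and known to the algorithm.

\begin{theorem}[\textbf{dynamic inference algorithm}~{\cite[Theorem~3.2]{FHSY}}]\label{thm:inference}
Let $(N,\epsilon,\Est)$ be dynamically efficient. For instances in $\mathfrak{M}$ satisfying Condition~\ref{cond:DS}, an $(N,\epsilon)$-estimator of $\bth(\I)$ can be maintained in $\widetilde{O}(nN(n)+K)$ bits, so that each update with $d(\I,\I')\le L$, where $1\le L=o(n)$, takes expected time
\[
\widetilde{O}\left(\Delta^2LN(n)+\Delta n\right).
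\]
The notation $\widetilde{O}(\cdot)$ suppresses factors polylogarithmic in $n$.
\end{theorem}

The normalization $L\ge1$ is implicit in~\cite{FHSY}, where the term $O(m+m')$ of Definition~\ref{def:efficient} is absorbed into $\widetilde{O}(LN(n))$. That is also its only use here. For $L<1$ our proof gives the displayed bound apart from this term, which is spent inside the routine of the estimator. The sampling result, Theorem~\ref{thm:sampling}, holds for all $L\ge0$.

\paragraph{Applications on specific models}
The results of~\cite{FHSY} for the Ising model and for colorings are special cases of Theorem~\ref{thm:inference}. That paper also treats the hardcore model beyond Condition~\ref{cond:DS} by an additional argument. This is a separate result, and we do not reprove it.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Total variation distance and coupling}
For distributions $p,p'$ on a finite set, $\DTV{p}{p'}=\sum_c(p(c)-p'(c))_+=\sum_c(p'(c)-p(c))_+$, where $x_+=\max\{x,0\}$. The procedure $\Adjust(c,p,p')$ is as follows:
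\begin{quote}
Draw $U$ uniformly from $(0,1)$. If $U\cdot p(c)\le p'(c)$, return $c$. Otherwise return a fresh sample from the distribution proportional to $(p'-p)_+$.
\end{quote}

\begin{proposition}[\textbf{optimal coupling}]\label{prop:adjust}
If $c\sim p$, then $\Adjust(c,p,p')$ has law $p'$, and it differs from $c$ with probability $\DTV{p}{p'}$.
\end{proposition}
\begin{proof}
A value $a$ is drawn and retained with probability $\min\{p(a),p'(a)\}$. The remaining mass is $\DTV{p}{p'}$. It moves from values with $p>p'$ to values with $p<p'$, and $a$ receives $(p'(a)-p(a))_+$ of it.
\end{proof}

Passing from $\sigma$ to $\sigma'$ one coordinate at a time, the triangle inequality gives
\begin{equation}\label{eq:influence}
\DTV{\mu_{v,\I}(\cdot\mid\sigma)}{\mu_{v,\I}(\cdot\mid\sigma')}\le\sum_{u\in V}A_\I(u,v)\one{\sigma_u\ne\sigma'_u}.
\end{equation}

\paragraph{Gibbs sampling by systematic scan}
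A \emph{table} $X$ of \emph{height} $T$ holds a spin $X(s)$ in each \emph{cell} $s=(t,v)$, where $t\in\{0,\dots,T\}$ is the row and $v\in V$ is the column. Cells are ordered lexicographically. For $t\ge1$, the \emph{view} of $s=(t,v)$ consists of the $|V|$ cells just before $s$, one from each column. Their spins form a configuration $X^s\in Q^V$:
\[
X^s_u\triangleq\begin{cases}X(t,u)&\text{if }u<v,\\ X(t-1,u)&\text{if }u\ge v.\end{cases}
\]
Conversely,
\begin{equation}\label{eq:view}
\text{a cell $(t,u)$ lies in the view of at most one cell of each column $v$,}
\end{equation}
namely $(t,v)$ if $v>u$, and $(t+1,v)$ if $v\le u$ and $t<T$.

A random table is a \emph{scan of $\I$} if, for each $s=(t,v)$ with $t\ge1$, the law of $X(s)$ given all earlier entries is $\mu_{v,\I}(\cdot\mid X^s)$. Thus row $t$ is the state of the Gibbs sampler after $t$ sweeps. Resampling one vertex from its conditional distribution preserves $\mu_\I$, so if row $0$ has law $\mu_\I$, then every row does. We name one spin $0$, and say that a scan \emph{starts from zero} if its row $0$ is identically $0$. This configuration need not be feasible.

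\section{Outlines of algorithm}\label{sec:outline}
The algorithm stores $N(n)$ independent scans of height $O(\log n)$, and applies $\Est$ to their last rows. After an update, imagine going through each table in order and calling $\Adjust$ to move every entry from its old conditional law to its new one. This produces a scan of $\I'$, and Condition~\ref{cond:DS} ensures that only $O(L\log n)$ entries per table change in expectation.

Most of these calls can be skipped. An entry can change only if the entry of a neighbor in its view has changed, or if its variable $U$ is very close to $1$. We choose the cells of the second kind in advance and follow the changes that spread from them.

Finally, the height must follow $\log n$, and we cannot afford to change all heights in the same update. We therefore round the heights at random. Each one then changes with probability $O(L/n)$, and in that event we draw the table again.

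\section{Dynamic Gibbs sampling}\label{sec:sampler}

\begin{theorem}[\textbf{dynamic sampling algorithm}]\label{thm:sampling}
Let $N$ and $\epsilon$ have bounded difference. For instances satisfying Condition~\ref{cond:DS}, one can maintain $N(n)$ independent samples, each within total variation distance $\epsilon(n)$ of $\mu_\I$, in $O(nN(n)\log n)$ words. An update with $d(\I,\I')\le L$ and $|V\oplus V'|\le n/2$ takes expected time
\[
O\left(\Delta^2LN(n)\log^2n+\Delta n\right),
\]
including the time to list all changes to the samples.
\end{theorem}

This section gives the algorithm and states its properties. They are proved in Section~\ref{sec:proofs}.

\subsection{Coupling for dynamic instances}
For the coupling we \emph{pad} both instances to the vertex set $V\cup V'$. A missing vertex is added as an isolated vertex fixed to spin $0$, that is, with potential $0$ at spin $0$ and $-\infty$ elsewhere. Padding preserves Condition~\ref{cond:DS}. Its only effect on a scan that starts from zero is to insert columns of zeros.

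Let $\mathcal{S}$ consist of $V\oplus V'$ and the endpoints of the edges in $E\oplus E'$. Set $\eta_v\triangleq1$ for $v\in\mathcal{S}$. For the other vertices set
\[
\eta_v\triangleq\min\{1,2d_v\},\qquad\text{where}\quad d_v\triangleq\norm{\phi_v-\phi'_v}_1+\sum_{u\in\Gamma_G(v)}\norm{\phi_{uv}-\phi'_{uv}}_1 .
\]

\begin{lemma}[\textbf{local effect of an update}]\label{lem:local}
We have $\sum_v\eta_v\le4L$, and for all $v$, $\sigma$ and $c$,
\begin{equation}\label{eq:ratio}
\mu_{v,\I'}(c\mid\sigma)\ge(1-\eta_v)\,\mu_{v,\I}(c\mid\sigma).
\end{equation}
\end{lemma}

Given a scan $X$ of $\I$ of height $T$, define a table $Y$ of the same height. Its row $0$ is identically $0$. The other cells $s=(t,v)$ are filled in order, each with fresh randomness:
\begin{equation}\label{eq:coupling}
Y(s)\triangleq\Adjust\big(X(s),p_s,p'_s\big),\qquad p_s\triangleq\mu_{v,\I}(\cdot\mid X^s),\quad p'_s\triangleq\mu_{v,\I'}(\cdot\mid Y^s).
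\end{equation}

\begin{lemma}[\textbf{disagreement inequality}]\label{lem:main}
The table $Y$ is a scan of $\I'$. Let $D_k$ be the expected number of cells in rows $k,\dots,T$ at which $X$ and $Y$ differ. If $\I'$ satisfies Condition~\ref{cond:DS}, then
\[
\forall\,1\le k\le T:\quad D_k\le4LT+(1-\delta)D_{k-1}.
\]
\end{lemma}

\begin{corollary}\label{cor:main}
Let $\I$ and $\I'$ satisfy Condition~\ref{cond:DS}.
\begin{itemize}
\item \textbf{(stability)} If $X$ starts from zero, then $X$ and $Y$ differ in at most $4LT/\delta$ cells in expectation.
\item \textbf{(mixing)} In a scan of $\I$ that starts from zero, the law of row $T$ is within total variation distance $n\mathrm{e}^{-\delta T}/\delta$ of $\mu_\I$.
\end{itemize}
\end{corollary}

\subsection{Data structure for Gibbs sampling}
Put
\[
\tau(n)\triangleq\frac1\delta\ln\frac{n}{\delta\,\epsilon(n)},
\]
and let $\nu_n$ be the law of $\lceil\tau(n)+\xi\rceil$ for $\xi$ uniform in $(0,1)$. It is supported on $\lceil\tau(n)\rceil$ and $\lceil\tau(n)\rceil+1$.

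\begin{condition}[\textbf{invariant}]\label{cond:invariant}
The algorithm holds $N(n)$ independent tables. The height $T_i$ of table $i$ has law $\nu_n$. Given $T_i$, the table is a scan of $\I$ that starts from zero.
\end{condition}

The samples are the last rows. Since $T_i\ge\tau(n)$, the mixing bound shows that each is within distance $\epsilon(n)$ of $\mu_\I$. We write $(i,t,v)$ for the cell $(t,v)$ of table $i$, and store all entries in a balanced search tree under these keys, ordered lexicographically. The heights, and all sets used below, are kept in search trees too. For the first instance the tables are drawn directly.

\begin{lemma}[\textbf{slowly varying parameters}]\label{lem:parameters}
We have $N(n)\le\mathrm{poly}(n)$ and $\tau(n)=O(\log n)$. Under the assumptions of Theorem~\ref{thm:sampling}, $|N(n')-N(n)|=O(LN(n)/n)$ and $\DTV{\nu_n}{\nu_{n'}}=O(L/n)$.
\end{lemma}

\subsection{Dynamic Gibbs sampling algorithm}
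After computing the numbers $\eta_v$, the algorithm proceeds in two stages.
\begin{itemize}
\item \textbf{Resizing stage.} If $V=V'$, do nothing and call every table \emph{kept}. Otherwise, for each $i\le N(n')$, set $T'_i\gets\Adjust(T_i,\nu_n,\nu_{n'})$ if $i\le N(n)$, and draw $T'_i\sim\nu_{n'}$ if $i>N(n)$. Call table $i$ \emph{kept} if $T_i$ and $T'_i$ both exist and are equal. Erase the other tables. For each $i\le N(n')$ without a kept table, draw a scan of $\I'$ on $V'$ of height $T'_i$, starting from zero.
\item \textbf{Repair stage.} Insert zero columns for $V'\setminus V$ into the kept tables, run $\Repair$ (Algorithm~\ref{alg:repair}) on them, and erase their columns $V\setminus V'$.
\end{itemize}
In $\Repair$, $X(s)$ is the stored entry of cell $s$. The entry $Y(s)$ is the value recorded for $s$ in $R$ if there is one, and $X(s)$ otherwise.

\begin{algorithm}[ht]
mark each cell $(i,t,v)$ with $t\ge1$ of the kept tables independently with probability $\eta_v$\label{line:mark}\;
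$W\gets$ the set of marked cells, and $R\gets\varnothing$\;
\While{$W\ne\varnothing$}{
  remove the least cell $s=(i,t,v)$ from $W$\;
  draw $U_s$ uniformly from $(1-\eta_v,1)$ if $s$ is marked, and from $(0,1-\eta_v)$ if not\;
  $c\gets\Adjust(X(s),p_s,p'_s)$, using $U=U_s$ and the distributions in~\eqref{eq:coupling}\;
  \If{$c\ne X(s)$}{
    record the value $c$ for $s$ in $R$\;
    add to $W$ the cells of table $i$ in columns $\Gamma_{G'}(v)$ whose view contains $s$\;
  }
}
write the values recorded in $R$ into the tables\;
\caption{$\Repair$}\label{alg:repair}
\end{algorithm}

\section{Proofs for dynamic Gibbs sampling}\label{sec:proofs}

\subsection{Analysis of the coupling}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We have $|\mathcal{S}|\le|V\oplus V'|+2|E\oplus E'|$, and each edge contributes to at most two of the $d_v$. Hence $\sum_v\eta_v\le4L$.

Inequality~\eqref{eq:ratio} is trivial if $\eta_v=1$. Otherwise $v$ has the same neighbors in both instances, and every exponent in~\eqref{eq:marginal} either stays at $-\infty$ or changes by at most $d_v$. So the numerator and the denominator each change by a factor between $\mathrm{e}^{-d_v}$ and $\mathrm{e}^{d_v}$. Finally, $\mathrm{e}^{-2d_v}\ge1-2d_v=1-\eta_v$.
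\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Fix $s=(t,v)$ with $t\ge1$, and condition on the entries of both tables before $s$. This determines $p_s$ and $p'_s$. The earlier entries of $Y$ are functions of the earlier entries of $X$ and of randomness independent of $X$. Therefore $X(s)$ still has law $p_s$, and by Proposition~\ref{prop:adjust}, $Y(s)$ has law $p'_s=\mu_{v,\I'}(\cdot\mid Y^s)$. This law depends only on earlier entries of $Y$, so $Y$ is a scan of $\I'$.

Under the same conditioning, the probability that $X(s)\ne Y(s)$ is
\begin{align*}
\DTV{p_s}{p'_s}
&\le\DTV{p_s}{\mu_{v,\I'}(\cdot\mid X^s)}+\DTV{\mu_{v,\I'}(\cdot\mid X^s)}{p'_s}\\
&\le\eta_v+\sum_uA_{\I'}(u,v)\one{X^s_u\ne Y^s_u},
\end{align*}
by~\eqref{eq:ratio} and~\eqref{eq:influence}. Take expectations and sum over the cells $s$ in rows $k,\dots,T$. The left side gives $D_k$, and the terms $\eta_v$ give at most $4LT$. Every indicator on the right refers to a cell in rows $k-1,\dots,T$. By~\eqref{eq:view}, such a cell in column $u$ has total coefficient at most $\sum_vA_{\I'}(u,v)\le1-\delta$. So the indicators give at most $(1-\delta)D_{k-1}$.
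\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $X$ starts from zero, then $D_0=D_1\le4LT+(1-\delta)D_0$. This proves stability.

For mixing, take $\I'=\I$ and $L=0$, and draw row $0$ of $X$ from $\mu_\I$. Then $D_0\le n+D_1\le n+(1-\delta)D_0$, so $D_0\le n/\delta$. Row $T$ of $X$ has law $\mu_\I$. It differs from row $T$ of $Y$ with probability at most $D_T\le(1-\delta)^TD_0\le n\mathrm{e}^{-\delta T}/\delta$.
\end{proof}

\subsection{Implementation of the algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:parameters}]
Let $f$ be $N$ or $\epsilon$. Bounded difference gives $|\ln f(k+1)-\ln f(k)|\le2C/k$ for $k\ge2C$, and hence a bound $O(1/k)$ for all $k$. Sum over $k$ and use $|n-n'|\le\min\{L,n/2\}$ to obtain
\[
|\ln f(n)|=O(\log n),\qquad|\ln f(n')-\ln f(n)|=O(|n-n'|/n).
\]
The claims about $N$ follow, as do $\tau(n)=O(\log n)$ and $|\tau(n')-\tau(n)|=O(L/n)$. Now generate $\nu_n$ and $\nu_{n'}$ from the same $\xi$. The results differ only if an integer lies between $\tau(n)+\xi$ and $\tau(n')+\xi$, which has probability at most $|\tau(n')-\tau(n)|$.
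\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Write $N=N(n)$ and $T=\lceil\tau(n)\rceil+1=O(\log n)$.

\medskip\noindent\textbf{Space cost:}
By Lemma~\ref{lem:parameters}, there are $O(nN\log n)$ cells at any moment, and each auxiliary set contains a cell at most once. Since $N\le\mathrm{poly}(n)$, a key takes $O(1)$ words and a search tree operation takes time $O(\log n)$.

\medskip\noindent\textbf{Correctness:}
We first check that $\Repair$ carries out~\eqref{eq:coupling} on each kept table. The uniform variable $U_s$ used in~\eqref{eq:coupling} at a cell $s$ of column $v$ can be revealed in two steps: first whether $U_s>1-\eta_v$, which is the mark, and then its value. So we may run both procedures with the same randomness, and compare them by induction on $s$.

The loop inserts only cells later than the current one, so it visits cells in increasing order, each at most once. If it visits $s$, then all earlier entries of $Y$ are final, and it applies~\eqref{eq:coupling}. If it never visits $s$, then $s$ is unmarked, and $X^s$ agrees with $Y^s$ on $\Gamma_{G'}(v)$. In that case~\eqref{eq:ratio} gives, pointwise,
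\[
p'_s=\mu_{v,\I'}(\cdot\mid X^s)\ge(1-\eta_v)\,p_s\ge U_s\,p_s ,
\]
so~\eqref{eq:coupling} also leaves the entry unchanged.

Next we check Condition~\ref{cond:invariant} for $\I'$. Each new height has law $\nu_{n'}$ by Proposition~\ref{prop:adjust}. It depends only on the old height and fresh randomness. Hence, given both heights, a kept table is a scan of $\I$ before the repair, and a scan of $\I'$ after it by Lemma~\ref{lem:main}. The other new tables are scans of $\I'$ by construction. All of them start from zero. Different tables are processed with independent randomness, so they remain independent.

\medskip\noindent\textbf{Time cost:}
Computing all $\eta_v$ takes time $O(\Delta n)$. The remaining work has three parts.

\emph{Resizing and padding.} These do nothing unless $V\ne V'$, in which case $L\ge1$. The new heights then cost $O(N\log n)$. By Proposition~\ref{prop:adjust} and Lemma~\ref{lem:parameters}, the expected number of tables erased or drawn is $O(LN/n)$. Each has $O(n\log n)$ cells, at a cost of $O(\Delta\log n)$ per cell. Inserting and erasing at most $L$ columns per kept table costs $O(LNT\log n)$. The expected total is $O(\Delta LN\log^2n)$.

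\emph{Marking.} To execute Line~\ref{line:mark} for a column $v$ with $\eta_v>0$, move through the pairs $(i,t)\in\{1,\dots,N\}\times\{1,\dots,T\}$ by independent geometric jumps. A jump has length $\lceil\ln\xi/\ln(1-\eta_v)\rceil$ for a fresh uniform $\xi$, or length $1$ if $\eta_v=1$. Each pair is then hit independently with probability $\eta_v$. When $(i,t)$ is hit, mark $(i,t,v)$ if it is a cell of a kept table. There are at most $4LNT$ hits in expectation, and one final jump per column. The expected time is $O(n+LN\log^2n)$.

\emph{The loop.} A visited cell is either marked or one of at most $\Delta$ cells inserted because of a changed entry. Condition on the heights and apply the stability bound to each kept table. The expected number of visits is at most
\[
4LNT+\Delta\cdot4LNT/\delta=O(\Delta LN\log n).
\]
A visit takes $O(\Delta)$ arithmetic and search tree operations. So the loop and the final writes take expected time $O(\Delta^2LN\log^2n)$.

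Every change to a sample comes from an entry of $R$, from an inserted or erased column, or from a table that was erased or drawn. The changes can therefore be listed within the same time bounds.
\end{proof}

\section{Proofs for dynamic inference}\label{sec:inference}

\begin{proof}[Proof of Theorem~\ref{thm:inference}]
Since $L=o(n)$, we may assume $|V\oplus V'|\le n/2$. Maintain the samples by Theorem~\ref{thm:sampling}, and pass each list of changes to the routine of Definition~\ref{def:efficient}. The value held by the routine is an $(N,\epsilon)$-estimator for the current instance. As $N(n)\le\mathrm{poly}(n)$, the sampler and the routine together use $\widetilde{O}(nN(n)+K)$ bits.

The length $\mathcal{D}$ of the list is at most the running time of the sampler, and $N(n')=O(N(n))$. The expected time of an update is therefore
\[
\widetilde{O}\left(\Delta^2LN(n)+\Delta n\right)+O(N(n)).
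\]
The last term is the overhead of the routine, and it is absorbed because $L\ge1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
For systematic scan, the accuracy of a sample and its stability under updates are two cases of one inequality. The first compares different starting rows for the same model, and the second compares different models from the same starting row. Together with a lazy evaluation of the coupling, this gives the dynamic inference theorem of Feng, He, Sun and Yin. It would be interesting to know whether an equally short argument works beyond the Dobrushin-Shlosman condition, for instance for the hardcore model throughout its uniqueness regime.

\end{document}
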